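\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\def\P{{\bf P}}\def\E{{\bf E}}\def\T{{\mathbb T}}\def\K{{\mathbb K}}
\def\LL{{\mathscr L}}\def\CC{{\mathscr C}}\def\FF{{\mathscr F}}
\def\one{{\bf 1}}\def\eps{\varepsilon}\def\rt{\varnothing}
\def\dtv{\mathrm{d_{tv}}}\def\oV{\overline V}\def\uV{\underline V}
\def\tL{\widetilde\Lambda}\def\tpi{\widetilde\pi}
\newcommand{\pa}[1]{\overleftarrow{#1}}

\begin{document}

\begin{center}
{\Large\bf Almost sure localization of slow biased walks on trees,\\[3pt] and its exact rate}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

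\begin{quote}\small
{\slshape\bfseries Summary.} Hu and Shi proved that, in the slow regime, the quenched law of the randomly biased walk on a Galton--Watson tree approaches an explicit invariant measure in total variation, in probability with respect to the environment. We show that this holds almost surely, assuming only a finite variance and an $L\log^2L$ moment, and that the latter cannot be lowered. For arbitrary observation times we find the asymptotic distance between the joint law and the product of the invariant measures; at times $n$ and $n+n^\beta$ it is $1-\beta^2$. Under the assumptions of Hu and Shi, the error at time $n$ is equivalent in probability to $\log\log n/\log n$, and its almost sure upper limits are given by an integral test.
\end{quote}

\section{Introduction}

Consider a supercritical Galton--Watson tree $\T$ with root $\rt$ and finite offspring numbers, in which each vertex $x$ carries a vector $A(x)=(A_i(x),\,1\le i\le N(x))$ of positive weights, one for each child. These vectors are independent copies of $(A_1,\dots,A_N)$ and form the environment $\omega$, whose law is $\P$. We write $\P^*$ for $\P$ conditioned on survival, $\Lambda(x):=\sum_iA_i(x)$ and $\Lambda:=\sum_iA_i$.

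Under the quenched law $P_\omega$, the biased walk $(X_n)$ starts at $\rt$. From $x$ it moves to the parent $\pa x$ with probability $1/(1+\Lambda(x))$, and to the $i$-th child with probability $A_i(x)/(1+\Lambda(x))$. The root has an artificial parent $\pa\rt\notin\T$, from which the walk returns at once to $\rt$.

We always work in the boundary case with finite variance:
\begin{equation}\label{H0}
\E\Lambda=1,\qquad \E\sum_iA_i\log A_i=0,\qquad \sigma^2:=\E\sum_iA_i(\log A_i)^2\in(0,\infty).
\end{equation}
Two further conditions appear, the second stronger than the first:
\begin{gather}
\E[\Lambda(\log_+\Lambda)^2]<\infty,\label{H1}\\
\E[(\Lambda+N)^{1+\delta}]<\infty\quad\text{for some }\delta\in(0,1].\label{H2}
\end{gather}

The model is due to Lyons and Pemantle \cite{LP}. In the boundary case the walk is recurrent and very slow: Faraud, Hu and Shi \cite{FHS} showed that its maximal displacement is almost surely of order $(\log n)^3$. Hu and Shi \cite{HS} then located $X_n$ itself. They assume that $\sum_i(A_i^{1+\delta}+A_i^{-\delta})+N^{1+\delta}$ is integrable for some $\delta>0$, which implies \eqref{H2} by H\"older's inequality. They prove that the quenched law of $X_n$ is close in total variation to the invariant measure of a reflected walk, and that the positions at times proportional to $n$ are asymptotically independent. Both statements hold in $\P^*$-probability and come without a rate. Later papers on this regime treat favourite sites \cite{HS2} and several kinds of range \cite{AC,C20,AK}. To our knowledge, the localization theorem of \cite{HS} has not been strengthened.

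Its proof uses the limit of $n^{1/2}W_n$, where $W_n$ is the additive martingale of the environment (A\"id\'ekon and Shi \cite{AS}, refined by Madaule \cite{M}). That limit is known to fail almost surely \cite{AS,Hu}. We work instead with first passage lines, and obtain almost sure localization under \eqref{H1}, for all choices of observation times. We show that \eqref{H1} is the best possible moment condition on $\Lambda$. Under \eqref{H2} we also determine the size of the error. Precise statements follow.

\section{Potential, barriers, and statement of results}

The potential is defined by $V(\rt):=0$ and $V(y):=V(x)-\log A_i(x)$ if $y$ is the $i$-th child of $x$. We write $|x|$ for the generation of $x$ (with $|\pa\rt|=-1$), $x\le y$ if $x$ is an ancestor of $y$ or $x=y$, and $x\wedge y$ for the last common ancestor. Put
$$w(x):=e^{-V(x)},\quad w(E):=\sum_{x\in E}w(x),\quad \oV(x):=\max_{\rt\le y\le x}V(y),\quad \uV(x):=\min_{\rt\le y\le x}V(y).$$
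The walk is reversible, with conductance $w(x)$ on the edge $(\pa x,x)$. Let $m(x)$ be the sum of the conductances at $x$. The derivative martingale $\sum_{|x|=n}V(x)w(x)$ has an almost sure limit $D_\infty$, and \eqref{H1} is exactly the condition for $D_\infty>0$, $\P^*$-a.s.\ (Fact \ref{f:D}).

We use the barriers of \cite{HS}. For $r\ge1$, let
\begin{gather*}
H(x):=\sum_{\rt<z\le x}e^{V(z)-V(x)},\qquad \T_r:=\{x\in\T:\ H(y)\le r\text{ for all }\rt\le y<x\},\\
\LL_r:=\{x\in\T_r:\ H(x)>r\},\qquad Y_r:=w(\T_r).
\end{gather*}
The walk reflected at $\LL_r$ is the walk on the network $\T_r\cup\{\pa\rt\}$. Let $m_r(x)$ be the sum of the conductances at $x$ in this network (zero outside it), and write $x\equiv n$ if $|x|-n$ is even. Each edge has one endpoint of each parity, so
$$\pi_{r,n}(x):=\frac{m_r(x)}{Y_r}\,\one_{\{x\equiv n\}}$$
is a probability measure. The measure of Hu and Shi is $\tpi_n:=\pi_{n,n}$. We set
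$$\Delta_n(r):=\dtv\big(P_\omega(X_n\in\cdot\,),\pi_{r,n}\big),\qquad \Delta_n:=\Delta_n(n),$$
where $\dtv$ is half the $\ell^1$ distance. Here is the main result.

\begin{theorem}\label{t:main}
Assume \eqref{H0} and \eqref{H1}. Then $\Delta_n\to0$, $\P^*$-a.s. More generally, for integers $0=n_0<n_1<\dots<n_\kappa$ put $g_i:=n_i-n_{i-1}$ and $g_{\kappa+1}:=\infty$. Then $\P^*$-a.s., for every $\kappa\ge1$, as $n_1\to\infty$ and uniformly in $n_2,\dots,n_\kappa$,
\begin{equation}\label{multi}
\dtv\Big(P_\omega\{(X_{n_1},\dots,X_{n_\kappa})\in\cdot\,\},\ \bigotimes_{i=1}^\kappa\tpi_{n_i}\Big)
=1-\prod_{i=1}^\kappa\frac{\log\min(g_i,g_{i+1})}{\log n_i}+o(1).
\end{equation}
\end{theorem}

Thus the positions are asymptotically independent in total variation if and only if $\log g_i\sim\log n_i$ for all $i$. The case $n_i=\lfloor t_in\rfloor$, with convergence in probability, is the main theorem of \cite{HS}. At times $n$ and $n+\lfloor n^\beta\rfloor$, $0\le\beta\le1$, the distance tends to $1-\beta^2$, so the walk ages on the logarithmic scale.

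The limit law and the local limit theorem of \cite{HS} also become almost sure.

\begin{corollary}\label{c:law}
Assume \eqref{H0} and \eqref{H1}. For $\P^*$-almost every $\omega$, the $P_\omega$-law of $\sigma^2|X_n|/(\log n)^2$ converges weakly to the law with density $\sum_{j\ge0}e^{-(2j+1)^2\pi^2y/8}$, $y>0$, and
$$(\log n)\,P_\omega(X_{2n}=\rt)\to\frac{\sigma^2m(\rt)}{2D_\infty}.$$
\end{corollary}

With any lower moment of $\Lambda$, even convergence in probability can fail.

\begin{theorem}\label{t:opt}
Let $\psi:[0,\infty)\to[0,\infty)$ satisfy $\psi(t)=o(t^2)$ as $t\to\infty$. There is an environment satisfying \eqref{H0}, with $\E N<\infty$, bounded $\log A_i$ and $\E[\Lambda\psi(\log_+\Lambda)]<\infty$, for which $\Delta_n$ does not tend to $0$ in $\P^*$-probability.
\end{theorem}

The next theorem gives the size of the error, and shows that the best barrier is at $n/\log n$ rather than $n$.

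\begin{theorem}\label{t:rate}
Assume \eqref{H0} and \eqref{H2}.

{\rm(i)} The sequence $(\log n)\,\Delta_n(n/\log n)$ is tight under $\P^*$.

{\rm(ii)} If $(r_n)$ is deterministic, $\log r_n\sim\log n$ and $a_n:=|\log(r_n\log n/n)|\to\infty$, then $\Delta_n(r_n)\log n/a_n\to1$ in $\P^*$-probability. In particular,
$$\frac{\log n}{\log\log n}\,\Delta_n\to1\qquad\text{in $\P^*$-probability}.$$

{\rm(iii)} For every non-decreasing $f:(0,\infty)\to(0,\infty)$, $\P^*$-a.s.,
$$\limsup_{n\to\infty}\frac{\log n}{f(\log n)}\,\Delta_n=
\begin{cases}0&\text{if }\int^\infty\frac{dt}{tf(t)}<\infty,\\ \infty&\text{otherwise.}\end{cases}$$
\end{theorem}

So $\Delta_n=o((\log\log n)^{1+\eps}/\log n)$ almost surely for every $\eps>0$, while the displayed limit in (ii) is not almost sure. The test in (iii) has the same form as Hu's test \cite{Hu} for $n^{1/2}W_n$, and the same cause, namely exceptionally low vertices.

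The main input on the environment is a strong law for the partition function. Its weak form is in \cite{HS}.

\begin{theorem}\label{t:Y}
Assume \eqref{H0} and \eqref{H1}. Almost surely, for every $t\ge0$,
$$\lim_{r\to\infty}\frac1{\log r}\sum_{x\in\T_r}w(x)\exp\Big(-\frac{t^2\sigma^2|x|}{2(\log r)^2}\Big)=\frac{2D_\infty}{\sigma^2}\,\frac{\tanh t}{t},$$
and the same holds with $\T_r\setminus\LL_r$ in place of $\T_r$. In particular, $Y_r/\log r\to2D_\infty/\sigma^2$ and $w(\LL_r)=o(\log r)$.
\end{theorem}

The proofs are arranged as follows.
\begin{itemize}\itemsep0pt
\item Section \ref{s:pre}, environment: first moments, fluctuations and first passage lines.
\item Section \ref{s:Y}, environment: proof of Theorem \ref{t:Y}.
\item Section \ref{s:inc}, environment: increments of the partition function.
\item Section \ref{s:walk}, biased walks: comparison with the reflected walk.
\item Section \ref{s:main}, biased walks: proofs of Theorem \ref{t:main} and Corollary \ref{c:law}.
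\item Sections \ref{s:rate} and \ref{s:opt}, biased walks: proofs of Theorems \ref{t:rate} and \ref{t:opt}.
\end{itemize}

We write $\T_r(x)$, $Y_r(x)$ and $D_\infty(x)$ for the objects attached to the subtree rooted at $x$, with potential $V-V(x)$. Computing $H$ in a subtree only decreases it, so $\{z\in\T_r:z\ge x\}\subset\T_r(x)$. Positive constants $C,c$ change from line to line and may depend on the truncation level $\alpha$ introduced below.

\section{Environment: first moments, fluctuations and first passage lines}\label{s:pre}

\subsection{Estimates under \eqref{H0} alone}

The many-to-one formula provides a centred random walk $S$ of variance $\sigma^2$ such that $\E\sum_{|x|=k}w(x)g(V(x_1),\dots,V(x_k))=\E g(S_1,\dots,S_k)$ for $g\ge0$, where $x_i$ is the ancestor of $x$ in generation $i$. Let $\overline S,\underline S$ be its running maximum and minimum, $\P_y$ its law from $y$, and $\zeta_h$ its exit time from $[0,h]$. We use the following standard bounds, for $S$ and for $-S$ (see \cite{K}, \cite[Section 5.1]{LaL} and \cite[Appendix A]{BM}): for $y,j,k\ge0$ and $h\ge1$,
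\begin{gather}
\P_y(\underline S_k\ge0)\le\frac{C(1+y)}{\sqrt{k+1}},\qquad \P_y(S_{\zeta_h}>h)\le\frac{C(1+y)}h,\qquad \E_y\zeta_h\le C(1+y)h,\label{ruin}\\
\sum_{k\ge0}\P_y\big(\underline S_k\ge0,\ S_k\in[j,j+1)\big)\le C(1+\min(y,j)).\label{green}
\end{gather}
Also $\P_y(\zeta_h\ge k)\le Ce^{-ck/h^2}$, and the overshoots of $\pm S$ above high levels are tight.

Along $S$, the function $H$ becomes the chain $H_k=1+e^{S_{k-1}-S_k}H_{k-1}$. If $H_0\ge1$, then
\begin{equation}\label{draw}
0\le\log H_k-(\overline S_k-S_k)\le\log(H_0+k).
\end{equation}
Let $\tau_r:=\inf\{k\ge0:H_k>r\}$ and $\lambda:=\log r\ge1$. In each block of $C\lambda^2$ steps, $S$ falls by more than $\lambda$ with probability at least $c$. Hence $\P(\tau_r\ge k)\le Ce^{-ck/\lambda^2}$ for any $H_0\ge0$. This gives the first two bounds below. Combined with \eqref{ruin} at time $k/2$, it gives the third:
\begin{equation}\label{first}
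\begin{gathered}
\E Y_r\le C\lambda^2,\qquad \E\,w(\{x\in\T_r:|x|>\lambda^3\})\le Ce^{-c\lambda},\\
\E_y\#\{k\le\tau_r:\underline S_k\ge0\}\le C(1+y)\lambda .
\end{gathered}
\end{equation}

We have $W_n:=\sum_{|x|=n}w(x)\to0$ a.s.\ \cite{L}, so $\min_{|x|=n}V(x)\to\infty$. The event $\Omega_\alpha:=\{\inf_\T V\ge-\alpha\}$ satisfies $\P(\Omega_\alpha^c)\le e^{-\alpha}$, by the many-to-one formula. It is therefore always enough to argue on $\Omega_\alpha$ for a fixed $\alpha\ge0$. There $w$ coincides with $w_\alpha(x):=w(x)\one_{\{\uV(x)\ge-\alpha\}}$.

Let $\FF_k$ be generated by the first $k$ generations. A function of $x$ is \emph{adapted} if it is determined by $x$ and the vectors $A(u)$, $u<x$. A \emph{line} is a set $\CC$ of pairwise incomparable vertices with adapted indicator. We write $x\ge\CC$ if $x\ge v$ for some $v\in\CC$. Given the $\sigma$-field $\FF_\CC$ of the environment stopped at $\CC$, the subtrees rooted on $\CC$ are independent copies of the environment \cite{J,BK}. In particular $r\mapsto w(\LL_r)$ is a non-negative martingale. The first passage lines are
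$$\CC_h:=\{v:\ V(v)>h\ge\oV(\pa v)\},\qquad h\ge0 .$$

The following inequality is used throughout. It rests on the classical separation of small and large martingale increments, as in \cite{AH}. Put $\phi(t):=\min(t,t^2)$, and note that $\phi(t)\le t^{1+\delta}$ for $0\le\delta\le1$.

\begin{lemma}\label{l:fl}
Let $\CC$ be a line and let $F\ge0$ be adapted and supported on $\{x\ge\CC\}$, with $Z:=\sum_xF(x)$ integrable. Put $G(v):=\E[\sum_{x\ge v}F(x)\mid\FF_{|v|}]$ and $\eta(u):=\sum_{v:\pa v=u}G(v)$. Then
$$\E\,\phi\Big(\Big|Z-\sum_{v\in\CC}G(v)\Big|\Big)\le8\,\E\sum_{u\ge\CC}\phi(\eta(u)).$$
\end{lemma}

\begin{proof}
We have $G(u)=F(u)+\E[\eta(u)\mid\FF_{|u|}]$. So the sum of $\eta(u)-\E[\eta(u)\mid\FF_{|u|}]$ over $u\ge\CC$, $|u|<j$, telescopes, and tends to $Z-\sum_\CC G$ in $L^1$ as $j\to\infty$. Split $\eta$ into $\eta\one_{\{\eta\le1\}}$ and $\eta\one_{\{\eta>1\}}$ and centre the two parts separately. The centred small parts are orthogonal, because the $\eta(u)$, $|u|=k$, are independent given $\FF_k$. Their sum thus has second moment at most $\E\sum\eta^2\one_{\{\eta\le1\}}$. The other sum has $L^1$ norm at most $2\E\sum\eta\one_{\{\eta>1\}}$. Finally, $\phi(s+t)\le4(s^2+t)$.
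\end{proof}

Whenever a function $F$ is specified below, $Z$, $G$ and $\eta$ have this meaning.

\subsection{Estimates under \eqref{H1}}

Let $\tL:=\sum_iA_i\log_+(1/A_i)$, and define $\tL(u)$ likewise. Conditions \eqref{H0} and \eqref{H1} imply $\E[\tL\log_+\tL]<\infty$. Indeed, $\tL^2\le\Lambda\Lambda_2$ with $\Lambda_2:=\sum_iA_i(\log A_i)^2$. If $\tL>\Lambda^2$, then $\tL^{3/2}\le\Lambda_2$; otherwise $\tL\log_+\tL\le\Lambda_2+\Lambda(\log_+\Lambda)^2$. The results of Biggins and Kyprianou \cite{BK}, A\"id\'ekon \cite[Appendix A]{A} and Chen \cite{C15} therefore read as follows.

\begin{fact}\label{f:D}
Under \eqref{H0}, $D_\infty>0$ $\P^*$-a.s.\ if and only if \eqref{H1} holds. In that case $\sum_{|x|=n}R(\alpha+V(x))w_\alpha(x)$ is a uniformly integrable martingale for each $\alpha\ge0$. Here $R$ is the renewal function of the strict descending ladder heights of $S$, and $R(y)/y$ has a limit in $(0,\infty)$.
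\end{fact}

Assume \eqref{H1} in the rest of this section and in the next. Put
$$\rho(v):=(1+\alpha+V(v))w_\alpha(v),\qquad \xi(u):=w_\alpha(u)\big[(1+\alpha+V(u))\Lambda(u)+\tL(u)\big]\ge\sum_{v:\pa v=u}\rho(v),$$
and $\chi_j:=e^j\,\E\,\phi(e^{-j}[(1+j)\Lambda+\tL])$. Splitting at $j=2\log_+t$ shows that $\sum_{j\ge0}e^j\phi(e^{-j}(1+j)^it)\le Ct(1+\log_+t)^{i+1}$ for $i=0,1$. Hence $\sum_j\chi_j<\infty$; this is the computation behind Fact \ref{f:D}. For a set $E$ with adapted indicator,
\begin{equation}\label{chi}
\E\sum_{u\in E}\phi(\xi(u))\le C\sum_{j\ge0}\chi_j\,\E\,w_\alpha(\{u\in E:\ \alpha+V(u)\in[j,j+1)\}).
\end{equation}
In particular, by \eqref{green},
\begin{equation}\label{total}
\E\sum_{u\in\T}\phi(\xi(u))<\infty.
\end{equation}

\begin{lemma}\label{l:line}
Let $h\to\infty$ along a geometric sequence, and let $\eps>0$, $K\ge4$. Almost surely:

{\rm(a)} $\sum_{v\in\CC_h}V(v)w(v)\to D_\infty$, the part of this sum with $V(v)>(1+\eps)h$ tends to $0$, and $h\,w(\CC_h)\to D_\infty$;

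{\rm(b)} $\limsup h^{-1}w(\{\oV\le h\})\le CD_\infty$;

{\rm(c)} $\limsup h\,w(\{v\in\CC_h:|v|>Kh^2\})\le CD_\infty/K$.

\noindent The constant depends neither on $K$ nor on the sequence. As $h\to\infty$ without restriction, {\rm(a)} holds in probability and {\rm(b)} almost surely.
\end{lemma}

\begin{proof}
(a) The first limit is known \cite{BK,A}. Since $\{\oV\le h\}$ is finite, $\sum_{\CC_h}R(\alpha+V)w_\alpha$ is the conditional expectation, given $\FF_{\CC_h}$, of the limit of the martingale in Fact \ref{f:D}. It therefore converges to that limit, which gives the claim on $\Omega_\alpha$. Next, the bound on $\E\zeta_h$ in \eqref{ruin} yields
$$\E\sum_{v\in\CC_h}V(v)w_\alpha(v)\one_{\{V(v)>(1+\eps)h\}}\le Ch\,\E[h+S_1;\,S_1>\eps h].$$
As $\E S_1^2<\infty$, this tends to $0$ and is summable along geometric sequences. The third limit follows from the first two.

(b) Apply Lemma \ref{l:fl} with $\CC=\CC_h$ and $F=h^{-1}w_\alpha\one_{\{h<\oV\le2h\}}$, for $h=2^k$. By \eqref{ruin}, $G\le C\rho$ and $\eta\le C\xi\one_{\{\oV\le2h\}}$. The sets $\{h<\oV\le2h\}$ are disjoint, so \eqref{total} gives $Z-\sum_{\CC_h}G\to0$ a.s. By (a), $\limsup Z\le CD_\infty$. Sum over dyadic scales and use monotonicity in $h$.

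(c) Take for $\CC$ the generation $\lceil h^2\rceil$, and $F(x)=h\,w_\alpha(x)\one_{\{x\in\CC_h,\,|x|>Kh^2\}}$. By \eqref{ruin}, $G\le C\rho$ and $\eta\le C\xi\one_{\{\oV\le h\}}$. On $\CC$, Markov's inequality for the exit time improves this to $G\le C\rho/K$, and $\sum_\CC\rho\to D_\infty$ on $\Omega_\alpha$. The walk $S$ stays above $-\alpha$ up to time $h^2$ with probability at most $C/h$. So by \eqref{green} and \eqref{chi}, the bound in Lemma \ref{l:fl} is at most $C\sum_{j\le h+\alpha}\chi_j(1+j)/h$, which is summable along geometric sequences.
\end{proof}

\section{Environment: proof of Theorem \ref{t:Y}}\label{s:Y}

The argument is the same for $\T_r$ and $\T_r\setminus\LL_r$. The sum is monotone in $r$ and in $t$. It suffices to fix $t$ and an arbitrary $\gamma>1$, and to take $\lambda:=\log r=\gamma^k$. Let $\theta:=\sigma^2t^2/2$, $0<\eps<1/4$ and $h:=\eps\lambda$. By Lemma \ref{l:line}(b), the vertices with $\oV\le h$ contribute at most $C\eps D_\infty$ in the limit. For the others, take $\CC=\CC_h$ and
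$$F(x):=\lambda^{-1}w_\alpha(x)e^{-\theta|x|/\lambda^2}\one_{\{x\in\T_r,\ \oV(x)>h\}}.$$

By \eqref{first}, $G\le C\min(\rho,\lambda w_\alpha)$. If $u\ge\CC_h$ and $\eta(u)\ne0$, then $H(u)\le r$, whence $V(u)\ge\oV(u)-\lambda$. Therefore
$$\phi(\eta(u))\le C\phi(\xi(u))\min(1,\lambda/\oV(u)).$$
For a given $u$, the sum of the last factor over those $k$ with $\eps\gamma^k<\oV(u)$ is bounded by a constant depending on $\eps$ and $\gamma$. So Lemma \ref{l:fl} and \eqref{total} give $Z-\sum_{\CC_h}G\to0$ a.s.

We now evaluate $\sum_{\CC_h}G$. Run a Brownian motion of variance $\sigma^2$ from $y\in(0,1)$ until the first time $\varsigma$ at which it hits $0$ or lies one unit below its maximum. Let $\Psi(y):=\E\int_0^\varsigma e^{-\theta s}ds$. For $v\in\CC_h$ we have $1\le H(v)\le|v|$. Hence \eqref{draw}, Donsker's theorem and the exponential tail of $\tau_r/\lambda^2$ give
$$G(v)=\lambda w_\alpha(v)e^{-\theta|v|/\lambda^2}\big[\Psi(V(v)/\lambda)+o(1)\big],$$
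uniformly in $v\in\CC_h$ with $V(v)\le2h$ and $|v|\le\eps\lambda^2=h^2/\eps$. For the other $v$ we use $G\le C\rho$. By Lemma \ref{l:line}(a) and (c), on $\Omega_\alpha$ every limit point of $\sum_{\CC_h}G$ equals $D_\infty[\Psi(\eps)/\eps+O(\eps)]$.

The Brownian motion first leaves $(0,1)$. If it leaves at $1$, then by L\'evy's theorem the remaining time is the hitting time of $1$ by a reflected Brownian motion. Thus, for $t>0$,
$$\theta\Psi(y)=1-\frac{\sinh t(1-y)}{\sinh t}-\frac{\sinh ty}{\sinh t\,\cosh t},$$
and $\Psi(y)=y(2-y)/\sigma^2$ for $t=0$. It follows that $\Psi(\eps)/\eps\to2\tanh t/(\sigma^2t)$ as $\eps\to0$. The theorem is proved.\qed

\medskip
We also need to know that the mass does not concentrate along one ray.

\begin{lemma}\label{l:atom}
Let $\mu(u):=w(u)D_\infty(u)$. Then $\max_{|u|=k}\mu(u)\to0$ a.s.
\end{lemma}

\begin{proof}
For each $u$ of generation $k$, apply Lemma \ref{l:fl} with $\CC=\{u\}$ and $F=w_\alpha\one_{\T_r(u)}/\log r$. Then $G\le C\rho$ and $\eta\le C\xi$, and $Z\to2\mu(u)/\sigma^2$ on $\Omega_\alpha$ as $r\to\infty$. By Fatou's lemma,
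$$\E\Big[\sum_{|u|=k}\phi\big((2\mu(u)/\sigma^2-C\rho(u))_+\big);\,\Omega_\alpha\Big]\le C\,\E\sum_{|u|\ge k}\phi(\xi(u))\to0 .$$
Since $\max_{|u|=k}\rho(u)\to0$, the claim holds in probability. The maximum is non-increasing in $k$, because $\mu(u)=\sum_{\pa v=u}\mu(v)$.
\end{proof}

\section{Environment: increments of the partition function}\label{s:inc}

This section assumes \eqref{H2} and is used only for Theorem \ref{t:rate}. Note that $\E e^{\delta|S_1|}<\infty$ and $\tL\le N$.

\begin{lemma}\label{l:H}
Let $\lambda=\log r\ge1$ and $H_0=re^{-a}$ with $0\le a\le\lambda$.

{\rm(a)} For $j\ge0$, $\E\#\{k<\tau_r:H_k\ge re^{-j}\}\le C(1+j)^2$ and $\P(H_{\tau_r}>re^j)\le Ce^{-\delta j}$.

{\rm(b)} $\E\tau_r\le C(1+a)\lambda$. If $a\to\infty$ and $a=o(\lambda)$, then $\E\tau_r\sim2a\lambda/\sigma^2$.

\noindent Moreover, as shown in \cite{HS},
\begin{equation}\label{WL}
\E\,w_\alpha(\LL_r)\le C/\lambda.
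\end{equation}
\end{lemma}

\begin{proof}
(a) Let $\Xi_k:=\log H_k\ge0$. Its $k$-th increment lies between $S_{k-1}-S_k$ and $\log(1+e^{S_{k-1}-S_k})$. By the lower bound, from any point above $\lambda-j$ the chain exceeds $\lambda$ within $C(1+j)^2$ steps with probability at least $c$. This proves the first estimate. The second follows from the upper bound, by summing over the position before the last step.

(b) Given $\Xi_0=y$, the mean increment of $\Xi$ is $d(y):=\E\log(1+e^{S_1-S_0-y})$. This function is positive, decreasing, and at most $Ce^{-\delta y}$. The mean increment of $\Xi^2$ is therefore $\sigma^2+d_2(y)$, where $d_2$ is bounded and tends to $0$ at infinity. So for each $\eps>0$ we have $|d_2|\le\eps+C_\eps d$. Optional stopping at $\tau=\tau_r$ gives
$$\big|\E\Xi_\tau^2-\Xi_0^2-\sigma^2\E\tau\big|\le\eps\,\E\tau+C_\eps(\E\Xi_\tau-\Xi_0).$$
By (a), $\E\Xi_\tau-\Xi_0=a+O(1)$ and $\E\Xi_\tau^2-\Xi_0^2=2a\lambda-a^2+O(\lambda)$. Both claims follow.

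For \eqref{WL}, start from $S_0=H_0=0$. If $\underline S_{\tau_r}\ge-\alpha$, then either $S$ leaves $[-\alpha,\lambda/2]$ upwards, or $\tau_r>e^{\lambda/2-\alpha}$. Apply \eqref{ruin} and the tail bound for $\tau_r$.
\end{proof}

In the next two proofs, $s=e^\lambda$, $r=se^a$, and $x^*$ denotes the ancestor in $\LL_s$ of a vertex $x\in\T_r\setminus\T_s$. By Lemma \ref{l:H}(b), for $1\le a\le\lambda$ and $y\in\LL_s$,
\begin{equation}\label{after}
\E\big[w(\{x\in\T_r:x>y\})\mid\FF_{|y|}\big]\le Ca\lambda\,w(y).
\end{equation}

\begin{proposition}\label{p:loc}
If $a\to\infty$ and $a=o(\lambda)$, then $(Y_r-Y_s)/a\to2D_\infty/\sigma^2$ in probability.
\end{proposition}

\begin{proof}
Let $h:=\lambda/2$ and $b:=a+\sqrt\lambda$. Call $v\in\CC_h$ regular if $\uV(v)\ge-\alpha$, $|v|\le\lambda^3$ and $V(v)\le h+\sqrt\lambda$. For large $\lambda$, such a vertex lies in $\T_s\setminus\LL_s$. Call $y\in\LL_s$ regular if it descends from a regular $v$ and $V\ge b$ on the path from $v$ to $y$.

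The probability that $S$ needs more than $\lambda^3$ steps to leave $[-\alpha,h]$, or leaves above $h+\sqrt\lambda$, is $o(1/\lambda)$. Outside this event it leaves no later than $\tau_s$. From a regular $v$, the probabilities of staying above $b$, and above $-\alpha$, until $\tau_s$ both tend to $1/2$ uniformly. Indeed, by \eqref{draw} and Donsker's theorem, their limit is the probability that Brownian motion from $1/2$ hits $1$ before $0$. Together with \eqref{ruin}, this shows that the irregular vertices of $\CC_h$ and of $\LL_s$ have expected $w_\alpha$-weight $o(1/\lambda)$.

Let $F(x):=w(x)/a$ if $x\in\T_r\setminus\T_s$ and $x^*$ is regular, and $F(x):=0$ otherwise. By \eqref{after}, $(Y_r-Y_s)/a-Z\to0$ in probability on $\Omega_\alpha$. By Lemma \ref{l:H}, $\log(H_{\tau_s}/s)$ is tight and, uniformly in regular $v\in\CC_h$,
$$G(v)=\Big(\frac12+o(1)\Big)\frac{2\lambda}{\sigma^2}\,w(v).$$
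So $\sum_{\CC_h}G\to2D_\infty/\sigma^2$ in probability on $\Omega_\alpha$, by Lemma \ref{l:line}(a).

Suppose that $u\ge\CC_h$ and $\eta(u)\ne0$. Either $V(u)\ge b$, or $u$ descends from a regular $y\in\LL_s$ and $r\ge H(u)\ge se^{V(y)-V(u)}$. In both cases $u\in\T_r$ and $V(u)\ge\sqrt\lambda$. Since $\eta(u)\le C\lambda^2w(u)\Lambda(u)$, we get $\E\sum_{u\ge\CC_h}\eta(u)^{1+\delta}\le C\lambda^6e^{-\delta\sqrt\lambda}\to0$. Lemma \ref{l:fl} concludes the proof.
\end{proof}

Below, $f$ is positive and non-decreasing, and $I(f):=\int_1^\infty\frac{dt}{tf(t)}$.

\begin{proposition}\label{p:up}
Let $\lambda_0:=3$, $\lambda_{k+1}:=\lambda_k+\log\lambda_k$ and $s_k:=e^{\lambda_k}$. If $I(f)<\infty$, then $Y_{s_{k+1}}-Y_{s_k}=o(f(\lambda_k))$ a.s.
\end{proposition}

\begin{proof}
Integrating over $[\sqrt t,t]$ shows that $f(t)/\log t\to\infty$. We may assume $f(t)\le(\log t)^2$ for large $t$. Let $\lambda=\lambda_k$ be large and $a=\log\lambda$. Let $h$ be the power of $2$ in $(\lambda/4,\lambda/2]$, and $b:=\log(h/f(h))\in[0,a]$.

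The probability that $\Omega_\alpha$ holds and some $x\ge\CC_h$ has $V(x)<b$ is at most $e^b\,\E w_\alpha(\CC_h)\le C/f(h)$. This is summable over powers of $2$. Let $F(x):=w(x)$ if $x\in\T_r\setminus\T_s$, $|x|\le\lambda^3$, $\uV(x)\ge-\alpha$, and $V\ge b$ on the path to $x$ from $\CC_h$ on; let $F(x):=0$ otherwise. Using also \eqref{first}, we have $Y_r-Y_s=Z+o(1)$ a.s.\ on $\Omega_\alpha$.

If $F(x)>0$, then $e^\lambda<H(x^*)\le\lambda^3e^{\oV(x^*)+\alpha}$, so $\oV(x^*)>\lambda-4a$. For $v\ge\CC_h$ with $V(v)\ge b$, we claim that
$$G(v)\le C\lambda\,\iota(\pa v)\,(1+V(v)-b)\,w(v),\qquad
\iota(u):=\begin{cases}a/\lambda&\text{if }\oV(u)\le\lambda-4a,\\1&\text{otherwise.}\end{cases}$$
The second case is \eqref{first}. In the first, the path from $v$ must exceed $\lambda-4a$ before going below $b$, and no later than it reaches $\LL_s$. So \eqref{ruin} and \eqref{after} apply. In particular $\sum_{\CC_h}G=O(a)=o(f(\lambda))$ a.s., by Lemma \ref{l:line}(a).

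Since $\lambda e^{-b}\le4f(\lambda)$, the many-to-one formula and \eqref{H2} give
$$\E\sum_{u\ge\CC_h}\Big(\frac{\eta(u)}{f(\lambda)}\Big)^{1+\delta}\le Ce^b\,\E\sum_j\iota_j^{1+\delta}e^{-\delta(S_j-b)/2}.$$
Here $\iota_j$ is $\iota$ evaluated along $S$. The sum is over those $j<\tau_r$ by which $S$ has left $[-\alpha,h]$ upwards and has since stayed above $b$. With $K:=10/\delta$, we distinguish three groups of terms.

The terms with $\iota_j=a/\lambda$ contribute at most $Ce^b\lambda^{-1}(a/\lambda)^{1+\delta}\le C(a/\lambda)^{1+\delta}$, by \eqref{ruin} and \eqref{green}. The terms with $S_j-b\ge Ka$ contribute at most $Ce^b\lambda^{-5}\E\tau_r\le C\lambda^{-2}$. For the remaining terms, $S_j<(K+1)a$ and $\lambda-4a<\overline S_j\le\lambda+(K+2)a$. Thus $S$ first leaves $[-\alpha,\lambda-4a]$ upwards, which has probability at most $C/\lambda$. It then falls below $(K+1)a$ before exceeding $\lambda+(K+2)a$, which has probability at most $Ca/\lambda$. By \eqref{green}, these terms contribute at most
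$$\frac{Ce^ba}{\lambda^2}\le C\,\frac{\lambda_{k+1}-\lambda_k}{\lambda_kf(\lambda_k/4)}.$$
All three bounds are summable in $k$. Lemma \ref{l:fl}, applied to $F/f(\lambda)$, gives $Z-\sum_{\CC_h}G=o(f(\lambda))$ a.s.
\end{proof}

The last result of this section is a variant of the divergence part of Hu's test \cite{Hu}, with $\oV(x)$ in place of $|x|^{1/2}$.

\begin{proposition}\label{p:low}
If $I(f)=\infty$, then $\P^*$-a.s.\ infinitely many $x$ satisfy $\oV(x)\ge1$ and $\oV(x)w(x)\ge f(\oV(x))$.
\end{proposition}

\begin{proof}
Let $h=4^k$ be large and $b:=\log(h/f(4h))$. We keep only those $k$ with $b\ge0$; the series $\sum1/f(4h)$ still diverges. Fix $v\in\CC_h$ with $V(v)\le2h$, and condition on $\FF_{\CC_h}$. Let $Z$ count the descendants $x$ of $v$ at which the path from $v$ first leaves $[b,4h]$ and does so downwards. Put $p:=e^{b-V(v)}$. By Donsker's theorem and tightness of overshoots, $cp\le\E Z\le p\le1$.

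Here $G\le e^bw$. For $0<\eps<1$, Lemma \ref{l:fl} and \eqref{green} give
$$\frac\eps2\,\E[Z;\,Z\ge2/\eps]\le\E\,\phi(\eps|Z-\E Z|)\le C\eps^{1+\delta}p\sum_{j\ge0}(1+j)e^{-\delta j}.$$
For a small fixed $\eps$ it follows that $\E[Z;\,Z<2/\eps]\ge cp/2$, and so $\P(Z\ge1)\ge c'p$.

Let $E_k\in\FF_{\CC_{4h}}$ be the event that some $x$ has $h<\oV(x)\le4h$ and $V(x)<b$. By independence of the subtrees and Lemma \ref{l:line}(a), $\P(E_k\mid\FF_{\CC_h})\ge1-\exp(-cD_\infty/f(4h))$ for large $k$. The conditional Borel--Cantelli lemma completes the proof.
\end{proof}

\section{Biased walks: comparison with the reflected walk}\label{s:walk}

Only \eqref{H0} is assumed here. We write $P_x$ for the quenched law from $x$, and add a superscript $(r)$ for the walk reflected at $\LL_r$. Let $T_x$ be the hitting time of $x$, $T:=T_\rt$, and $T^+$ the first return time to $\rt$. Put
\begin{gather*}
p_n:=\frac{P_\omega(X_n=\rt)}{m(\rt)},\qquad U_n:=\sum_{k=0}^np_k\le n+1,\qquad q_n(x):=P_x(T\le n),\\
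B(r,n):=\sum_{x\in\T_r}w(x)P^{(r)}_x(T>n),\qquad \K_r:=(\T_r\setminus\LL_r)\cup\{\pa\rt\}.
\end{gather*}
For $s\le r$ we have $m_s\le m_r\le m$, with equality on $\K_s$. Hence
\begin{equation}\label{two}
\pi_{s,n}(\K_s)\,(1-Y_s/Y_r)\le\dtv(\pi_{s,n},\pi_{r,n})\le1-Y_s/Y_r .
\end{equation}
The resistance between $\rt$ and $x>\rt$ is $H(x)/w(x)$. Summing over excursions from the root, as in \cite{HS}, we obtain
\begin{equation}\label{hit}
P_\omega(T_x<T^+)=\frac{w(x)}{m(\rt)H(x)},\qquad P_\omega(T_x\le n)\le U_n\frac{w(x)}{H(x)}.
\end{equation}
Reversibility and the Markov property give
\begin{equation}\label{rev}
P_\omega(X_n=x)=m(x)E_x[p_{n-T};\,T\le n],\qquad p_{2k}=\sum_x\frac{P_\omega(X_k=x)^2}{m(x)}.
\end{equation}

\begin{lemma}\label{l:tv}
For $r,n\ge1$,
$$\Delta_n(r)\le\frac{U_nw(\LL_r)}r+\frac{2B(r,n)}{Y_r},\qquad
\sum_x|m(x)q_n(x)-m_r(x)|\le\frac{2(n+1)w(\LL_r)}r+2B(r,n).$$
\end{lemma}

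\begin{proof}
Couple the two walks until they hit $\LL_r$. By \eqref{hit}, this occurs by time $n$ with probability at most $U_nw(\LL_r)/r$. The identities \eqref{rev} also hold for the reflected walk. The second one and the Cauchy--Schwarz inequality give $p^{(r)}_{2k}\ge1/Y_r$. The first then gives
$$P^{(r)}_\omega(X_n=x)\ge\pi_{r,n}(x)\,q_n^{(r)}(x).$$
Since $q_n^{(r)}(\pa x)\ge q_n^{(r)}(x)$, we have $\sum_xm_r(x)(1-q_n^{(r)}(x))\le2B(r,n)$. The first bound follows.

By path reversal, $m(x)q_n(x)=m(\rt)\sum_{k=0}^nP_\omega(X_k=x,\,T^+>k)$, and likewise for the reflected walk. The coupling and \eqref{hit} show that $\sum_x|mq_n-m_rq_n^{(r)}|\le2(n+1)w(\LL_r)/r$. This proves the second bound.
\end{proof}

It remains to control $B(r,n)$. The reflected walk goes from $y$ to $\pa y$ in mean time at most $2e^{V(y)}w(\{z\in\T_r:z\ge y\})$. Sum over $\rt<y\le x$ and group the vertices $z$ according to $u=x\wedge z$. For $x\in\T_r$ this gives
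\begin{equation}\label{mean}
E_x^{(r)}T\le2\sum_{\rt<u\le x}H(u)\Gamma_r(u,x),\qquad \Gamma_r(u,x):=1+\sum_{v:\ \pa v=u,\ v\not\le x}\frac{w(v)}{w(u)}\,Y_r(v).
\end{equation}
The use of two barriers in the next lemma, and the removal of vertices with large $\Lambda$, are borrowed from \cite{HS}.

\begin{lemma}\label{l:B}
For $\lambda\ge2$ and $M\ge1$ there is a random variable $Q(\lambda,M)\ge0$ such that
$$\E[Q(\lambda,M);\,\Omega_\alpha]\le C\big(\lambda^3\,\E[\Lambda;\,\Lambda>M]+\lambda^{-2}\big),$$
and $B(r,n)\le Y_r-Y_s+Q(\lambda,M)$ whenever $1\le s\le r\le e^\lambda$ and $n\ge sM^2\lambda^{10}$.
\end{lemma}

\begin{proof}
Call $x\in\T_{e^\lambda}$ good if $|x|\le\lambda^3$ and $\Lambda(u)\le M$ for all $\rt\le u\le x$, and bad otherwise. Put
$$Q(\lambda,M):=\sum_{x\text{ bad}}w(x)+\frac4{M\lambda^{10}}\sum_{x\text{ good}}w(x)\sum_{\rt<u\le x}\Gamma_{e^\lambda}(u,x).$$
If $x\in\T_s$ is good, then $H(u)\le1+Ms\le2Ms$ for $u\le x$. The bound on $B(r,n)$ thus follows from \eqref{mean} and Markov's inequality.

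The bad vertices with $|x|\le\lambda^3$ have weight at most $\sum_{u\in\T_{e^\lambda}}w(u)Y_{e^\lambda}(u)\one_{\{\Lambda(u)>M\}}$. By \eqref{first}, its mean on $\Omega_\alpha$ is at most $C\lambda\cdot\lambda^2\,\E[\Lambda;\Lambda>M]$. The other bad vertices have mean weight at most $Ce^{-c\lambda}$. Given the vectors $A(u)$, $u\le x$, of a good $x$, each $\Gamma_{e^\lambda}(u,x)$ has mean at most $CM\lambda^2$. So the double sum has mean at most $CM\lambda^8$.
\end{proof}

\section{Biased walks: proofs of Theorem \ref{t:main} and Corollary \ref{c:law}}\label{s:main}

\noindent{\it Proof of Theorem \ref{t:main}.} {\bf (i) One time.} Fix $0<\eps<1/5$. By \eqref{H1}, $\lambda^2\E[\Lambda;\,\Lambda>e^{\eps\lambda}]$ is summable along $\lambda=2^k$. Hence $Q(\lambda,e^{\eps\lambda})=o(\lambda)$ a.s.\ along this sequence. Apply Lemma \ref{l:B} with $r=n(\log n)^2$, $s=n^{1-5\eps}$, $M=e^{\eps\lambda}$, and $\lambda$ the power of $2$ in $[\log r,2\log r)$. By Theorem \ref{t:Y}, $\limsup B(r,n)/\log n\le10\eps D_\infty/\sigma^2$. As $\eps$ is arbitrary, $B(r,n)=o(\log n)$ a.s.

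Lemma \ref{l:tv}, \eqref{two} and Theorem \ref{t:Y} now show that, $\P^*$-a.s., $\Delta_n\to0$ and
\begin{gather}
\sum_x\Big|P_\omega(X_n=x)-\frac{m(x)}{Y_g}\one_{\{x\in\K_g,\ x\equiv n\}}\Big|\to0\quad\text{whenever }\log g\sim\log n,\label{one}\\
\sum_xm(x)\,|q_n(x)-\one_{\K_n}(x)|=o(\log n).\label{q}
\end{gather}
Fix an environment in which these statements, Theorem \ref{t:Y} (for every subtree) and Lemma \ref{l:atom} hold. Take any sequence of tuples with $n_1\to\infty$. Let $\nu$ be the joint law, $\Pi$ the product measure, $a_i:=\min(g_i,g_{i+1})$, and $J$ the product in \eqref{multi}. We must show that $\sum\min(\nu,\Pi)=J+o(1)$. By Theorem \ref{t:Y},
\begin{equation}\label{depth}
\tpi_n(\K_g)=\frac{\log\min(g,n)}{\log n}+o(1),\qquad g,n\to\infty.
\end{equation}

{\bf (ii) Lower bound on the overlap.} Passing to a subsequence, we may assume that $J$ has a positive limit, so that all $a_i\to\infty$. Let $\nu_i(x):=m(x)\one_{\{x\in\K_{a_i},\,x\equiv n_i\}}/Y_{g_i}$. We show by induction that the law of $(X_{n_1},\dots,X_{n_i})$, restricted to $\K_{a_1}\times\dots\times\K_{a_i}$, is within $o(1)$ of $\nu_1\otimes\dots\otimes\nu_i$ in $\ell^1$.

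For $i=1$ this is \eqref{one}. By \eqref{q} and Theorem \ref{t:Y}, $\sum_x\nu_i(x)(1-q_{\lfloor a_i/2\rfloor}(x))\to0$. So, up to a vanishing mass, the walk started from $\nu_i$ hits $\rt$ at a time $t\le g_{i+1}/2$. The remaining time $g_{i+1}-t$ has the parity of $n_{i+1}$. The induction step follows from \eqref{one} with $g=g_{i+1}$.

Since $a_i\le g_i\le n_i$, we have $\nu_i\ge\tpi_{n_i}\one_{\K_{a_i}}$. By \eqref{depth}, $\sum\min(\nu,\Pi)\ge J-o(1)$.

{\bf (iii) Upper bound on the overlap.} Fix $k\ge1$ and put $g_i':=g_i+\lceil\log n_1\rceil$. Let $E$ be the set of tuples such that, for each $2\le i\le\kappa$, either $|x_{i-1}\wedge x_i|\ge k$, or both $x_{i-1}$ and $x_i$ lie in $\K_{g'_i}$. For $|u|=k$ we have $\tpi_n(\{x\ge u\})\le w(u)Y_n(u)/Y_n\to\mu(u)/D_\infty$. With \eqref{depth}, this gives
$$\Pi(E)\le J+\kappa\max_{|u|=k}\mu(u)/D_\infty+o(1).$$
The overlap is at most $\Pi(E)+\nu(E^c)$. By Lemma \ref{l:atom}, it remains to prove that $\nu(E^c)\to0$ for fixed $k$.

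If $|X_{n_{i-1}}\wedge X_{n_i}|<k$, the walk visits the finite set $\{|x|<k\}$ during $[n_{i-1},n_i]$. Call this event $E'$, and write $g'=g_i'$. Between $\rt$ and any point of that set, the walk can pass in either direction within $k$ steps with probability at least some $1/C_k(\omega)>0$. By the strong Markov property and \eqref{one},
$$P_\omega(E',\,X_{n_i}\notin\K_{g'})\le C_k\max_{j\le g'}P_\omega(X_j\notin\K_{g'})\to0 .$$
Next, $P_\omega(E',\,X_{n_{i-1}}\notin\K_{g'})$ is $o(1)$ by \eqref{one} when $g'\ge n_{i-1}$. Otherwise it is at most
$$o(1)+\frac{C_k}{Y_{n_{i-1}}}\sum_{x\notin\K_{g'}}m(x)q_{g'}(x),$$
which tends to $0$ by \eqref{q}.\qed

\medskip
\noindent{\it Proof of Corollary \ref{c:law}.} The measure $\tpi_n$ assigns the weight $w(x)/Y_n$ of each $x\in\T_n$ either to $x$ or to $\pa x$. So Theorems \ref{t:main} and \ref{t:Y} give
$$E_\omega\exp\Big(-\frac{t^2\sigma^2|X_n|}{2(\log n)^2}\Big)\to\frac{\tanh t}t=\sum_{j\ge0}\frac1{t^2/2+(2j+1)^2\pi^2/8},$$
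which identifies the limit law. The sequence $(p_{2k})$ is non-increasing, by the spectral theorem. Summing the first identity of \eqref{rev} over $x$ and using \eqref{q}, we get $1\ge(1+o(1))p_{2n}Y_{2n}$. The second identity gives $p_{2n}\ge P_\omega(X_n\in\K_n)^2/Y_n$. Hence $p_{2n}\sim1/Y_n$, as required.\qed

\medskip
In particular, $\P^*$-a.s.,
\begin{equation}\label{U}
U_n=O(n/\log n).
\end{equation}

\section{Biased walks: proof of Theorem \ref{t:rate}}\label{s:rate}

{\bf Part (i).} Let $s:=n/\log n$ and $\lambda:=\log s$. By \eqref{WL} and \eqref{U}, $(\log n)U_nw(\LL_s)/s$ is tight. By Lemma \ref{l:tv} and Theorem \ref{t:Y}, it suffices to show that $B(s,n)$ is tight. Let $\beta:=\delta/3$. By \eqref{mean} and the inequality $\min(1,\sum t_i)\le\sum t_i^\beta$,
$$B(s,n)\le w(\LL_s)+\sum_{u\in\T_s\setminus\LL_s,\ u\ne\rt}\Sigma(u),\qquad
\Sigma(u):=\sum_{x\in\T_s\setminus\LL_s,\ x\ge u}w(x)\Big(\frac{2H(u)\Gamma_s(u,x)}n\Big)^\beta.$$

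Taking $\alpha=\log t$ in \eqref{first} gives $\P(Y_s>t\lambda)\le C(1+\log t)/t$ for $t\ge1$. Thus $\E Y_s^{1/2}\le C\lambda^{1/2}$. As $\Gamma_s(u,x)\le1+\Lambda(u)(\sum_{\pa v=u}Y_s(v)^{1/2})^2$, Jensen's inequality shows that, when $x$ is $u$ or a child of $u$,
$$\E[\Gamma_s(u,x)^\beta\mid\FF_{|u|+1}]\le C\lambda^\beta(1+\Lambda(u)+N(u))^{3\beta}.$$
Let $v$ be a child of $u$. For $x\ge v$, $\Gamma_s(u,x)=\Gamma_s(u,v)$ is conditionally independent of the subtree of $v$. By Lemma \ref{l:H}(b), the part of that subtree in $\T_s\setminus\LL_s$ has conditional mean weight at most $C\lambda w(v)[1+\log(s/H(u))+(V(v)-V(u))_+]$. Using \eqref{H2} and $\lambda/n\le1/s$, we obtain
$$\E[\Sigma(u)\mid\FF_{|u|}]\le C\lambda\,w(u)\,(H(u)/s)^{\beta/2}.$$
Consequently,
$$\E\Big[\sum_u\Sigma(u);\,\Omega_\alpha\Big]\le C\lambda\,\E\sum_{j<\tau_s}(H_j/s)^{\beta/2}\one_{\{\underline S_j\ge-\alpha\}}.$$
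The terms with $j<\tau_{\sqrt s}$ contribute at most $C\lambda^3s^{-\beta/4}$. For the others, apply the Markov property at $\tau_{\sqrt s}$. By \eqref{WL} and Lemma \ref{l:H}(a), they contribute at most $C\sum_{j\ge0}(1+j)^2e^{-\beta j/2}$. So $B(s,n)$ is tight.

\medskip
{\bf Part (ii).} With the same $s$, \eqref{two}, Theorem \ref{t:Y} and Proposition \ref{p:loc} give
$$\frac{\log n}{a_n}\,\dtv(\pi_{r_n,n},\pi_{s,n})\to1\qquad\text{in $\P^*$-probability}.$$
By (i), $\Delta_n(s)$ is negligible on this scale. The triangle inequality concludes.

\medskip
{\bf Part (iii), $I(f)<\infty$.} Use the sequence of Proposition \ref{p:up}. For $s_{k-1}\le n<s_k$, apply Lemma \ref{l:B} with $\lambda=\lambda_k$, $M=\lambda_k^{5/\delta}$, $r=s_k$ and $s=s_{k-j}$. The condition $n\ge sM^2\lambda^{10}$ holds for large $k$ if $j$ is a large enough constant. Since $\E[Q(\lambda_k,M);\Omega_\alpha]\le C\lambda_k^{-2}$ is summable, Proposition \ref{p:up} yields
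$$B(r,n)\le Y_r-Y_s+o(1)=o(f(\log n))\qquad\text{a.s.}$$
The non-negative martingale $w(\LL_{s_k})$ is a.s.\ bounded. So Lemma \ref{l:tv}, \eqref{U} and \eqref{two} give $\Delta_n=o(f(\log n)/\log n)$.

\medskip
{\bf Part (iii), $I(f)=\infty$.} Call $x$ \emph{rich} if $V(z)\ge V(x)-L$ for all $z\ge x$ and $Y_r(x)\ge L^{-1}\log r$ for all $r\ge1$. By Theorem \ref{t:Y}, we can fix $L$ so that the root is rich with probability $p>0$. Given $K\ge1$, call $x$ \emph{low} if $\oV(x)\ge1$ and $\oV(x)w(x)\ge Kf(3\oV(x))$. By Proposition \ref{p:low}, there are $\P^*$-a.s.\ infinitely many low vertices.

Being low is an adapted property. So the first low vertex beyond generation $j$, in breadth-first order, is rich with conditional probability $p$. Letting $j\to\infty$, the event $E$ that infinitely many vertices are both low and rich satisfies $\P(E\mid\FF_i)\ge p\,\P(\text{survival}\mid\FF_i)$ for every $i$. L\'evy's zero-one law gives $\P^*(E)=1$.

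Let $x$ be low and rich, with $h:=\oV(x)$ large. Let $y\le x$ maximize $H$ on the path to $x$, and take $n:=\lceil(1+e^L)H(y)\rceil$. We have $e^hw(x)\le H(y)\le|x|e^{h-\inf V}$, and $|x|e^{-h}=O(h)$ by Lemma \ref{l:line}(b). Hence $h/2\le\log n\le3h$.

For $z\ge x$, $H(z)$ exceeds its counterpart in the subtree of $x$ by $H(x)e^{V(x)-V(z)}\le e^LH(y)$. Therefore $\T_{H(y)}(x)\subset\T_n$, and
$$\tpi_n(\{z\ge x\})\ge w(x)\,\frac{Y_{H(y)}(x)-1}{Y_n}\ge c(\omega)w(x)\ge\frac{c(\omega)Kf(\log n)}{2\log n}.$$
On the other hand, \eqref{hit} and \eqref{U} give $P_\omega(X_n\ge x)\le P_\omega(T_y\le n)\le C(\omega)/\log n$. The random constants $c(\omega)>0$ and $C(\omega)$ do not depend on $K$. Since $K$ is arbitrary, the upper limit is infinite.\qed

\section{Biased walks: proof of Theorem \ref{t:opt}}\label{s:opt}

We insert rare vertices with very many children. Their descendants carry a positive fraction of $\tpi_n$, but the walk does not find them in time.

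Choose integers $n_k$, with $\lambda_k:=\log n_k$, growing so fast that
$$\lambda_{k+1}\ge n_k^2,\qquad q:=\sum_k\lambda_k^{-2}\le\frac12,\qquad\sum_k\lambda_k^{-2}\psi(2\lambda_k)<\infty.$$
Let $d>0$ satisfy $\cosh d=2$. With probability $1-q$, a vertex has two children, whose displacements in $V$ are independent and equal $\pm d$ with probability $e^{\pm d}/4$. With probability $(\lambda_kn_k)^{-2}$ it is a \emph{$k$-hub}, with $n_k^2$ children of displacement $0$. Otherwise it has no child.

Then $\E N=2-q$. The walk $S$ steps by $\pm d$ with probability $(1-q)/2$ each, and makes a zero step through a $k$-hub with probability $\lambda_k^{-2}$. So \eqref{H0} holds, and $\E[\Lambda\psi(\log_+\Lambda)]<\infty$.

Let $n=n_k$, $\lambda=\lambda_k$, $h:=d\lceil16(\log\lambda)/d\rceil$ and $W:=w(\CC_h)$. The sequence $(\#\CC_{jd})_j$ is a Galton--Watson process with mean $e^d$, which survives when $\T$ does. By the Seneta--Heyde theorem, $j^{-1}\log\#\CC_{jd}\to d$ on survival. Hence $W=\lambda^{o(1)}$, $\P^*$-a.s. By \eqref{ruin}, $h^{-1}w(\{\oV\le h\})$ is tight. Applying \eqref{first} conditionally on $\FF_{\CC_h}$, we see that
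\begin{equation}\label{tight}
Y_n/(h\lambda W)\quad\text{is tight under }\P^*.
\end{equation}

Let $F(x):=w(x)$ if $x$ descends from some $v\in\CC_h$ and the path from $v$ to $x$ has the two properties below, and $F(x):=0$ otherwise.
\begin{itemize}\itemsep0pt
\item It has length at most $3\lambda^2$, stays above $h/2$, and never falls more than $\lambda/2$ below its running maximum.
\item Before $x$, it meets no $j$-hub with $j>k$, it meets at least one $k$-hub, and it meets $k$-hubs only above the level $3\lambda$.
\end{itemize}
We claim that $G(v)\ge ch\lambda\,w(v)$ on $\CC_h$. From $V(v)=h+d$, the walk $S$ leaves $[h/2,\eps\lambda]$ upwards with probability at least $ch/(\eps\lambda)$, and its mean exit time is at most $C\eps h\lambda$. The probability that this stage lasts more than $\lambda^2$ steps, or meets a $j$-hub with $j\ge k$, is thus at most $C\eps h/\lambda$. For a small fixed $\eps$, the stage succeeds without either incident with probability at least $ch/\lambda$. With probability at least $c$, the next $2\lambda^2$ steps contain exactly one hub of index $\ge k$, which is a $k$-hub met between times $\lambda^2/2$ and $\lambda^2$. Given this, by Donsker's theorem, with probability at least $c$ the walk is above $3\lambda$ at that hub and never falls by $\eps\lambda/2$. Each of the last $\lambda^2$ steps then counts, and the claim follows.

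If $u\ge\CC_h$ and $\eta(u)\ne0$, then $u$ is within $3\lambda^2$ generations of $\CC_h$, and
$$w(u)\Lambda(u)\le\max(\lambda e^{-h/2},e^{-\lambda})\le\lambda^{-7}$$
for large $k$. As $\eta(u)\le C\lambda^2w(u)\Lambda(u)$, we get $\E\sum_{u\ge\CC_h}\eta(u)^2\le C/\lambda$. By Lemma \ref{l:fl}, $Z\ge ch\lambda W/2$ with $\P^*$-probability tending to $1$.

For $v\in\CC_h$ we have $|v|e^{-h}\le w(\{\oV\le h\})$, so $\max_{\CC_h}|v|\le\lambda^{17}$ with probability tending to $1$. On this event and $\Omega_\alpha$, all ancestors of the vertices counted by $Z$ have $H\le2\lambda^{17}e^{\lambda/2+h+d+\alpha}\le n$. Let $\mathscr H$ consist of the $k$-hubs in $\T_n$ and their descendants. Then $\tpi_n(\mathscr H)\ge Z/Y_n$. By \eqref{tight}, there is $\eps_0>0$ such that $\P^*(\tpi_n(\mathscr H)>\eps_0)\ge1/2$ for all large $k$.

Finally, \eqref{hit} and \eqref{first} give
$$\E\,P_\omega(X_n\in\mathscr H)\le(n+1)\,\E\sum_{u\in\T_n}w(u)\one_{\{u\text{ is a $k$-hub}\}}=\frac{(n+1)\,\E Y_n}{\lambda^2n^2}\to0.$$
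Hence $\Delta_{n_k}$ does not tend to $0$ in $\P^*$-probability.\qed

\end{document}
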